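\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Boundary Regularity of Convex Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary regularity of the convex cap in $\mathbb R^3$
isometric to a positively curved disk with nonnegative geodesic curvature.
At a zero of order $k$ of the geodesic curvature, the cap is smooth, exactly
$C^{1,1/k}$, or exactly $C^{1,1/(k+1)}$, and all three cases occur. At a zero of
infinite order, it is smooth or in no class $C^{1,\alpha}$, and it need not be $C^1$.
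\end{abstract}
\maketitle

\section{Introduction}

Existence theorems in geometry often produce objects with little regularity,
and one then asks whether smooth data force these objects to be smooth.
Convex surfaces provide a classical instance. Alexandrov \cite{A} realized every
metric of nonnegative curvature on $\mathbb S^2$ by a closed convex surface, possibly
degenerate, and Pogorelov \cite{P} proved that this surface is unique. It is smooth if the metric is
smooth with positive Gauss curvature. This is the solution of the Weyl problem by
Nirenberg \cite{N1} and Pogorelov. When the curvature is allowed to vanish,
$C^{1,1}$-embeddings were obtained by Guan and Li \cite{GL} and by Hong and Zuily \cite{HZ}.

For surfaces with boundary, the basic question is the Dirichlet problem, in which
a disk is to be embedded isometrically with its boundary in a plane. See \cite{P},
\cite{Y} and \cite{H2}. Let $D$ be the unit disk. We denote by $\mathcal G$ the set of smooth
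metrics on $\bar D$ with Gauss curvature $K>0$ in $\bar D$ and geodesic curvature
$\kappa\ge0$ on $\partial D$. A {\it convex cap} is a surface
$\partial\mathcal B\cap\{x_3\ge0\}$, where $\mathcal B\subset\mathbb R^3$ is a convex body
symmetric with respect to the plane $\{x_3=0\}$. The first part of the following result is due to
Alexandrov and Pogorelov \cite{P}. The second part was proved by Hong \cite{H1} in 1999, after
Delano\"e \cite{De} had obtained it assuming the existence of a subsolution. See also \cite{HH}.

\smallskip\noindent
{\bf Theorem A.} {\it Let $g\in\mathcal G$. Then,

$\operatorname{(1)}$ there is an isometry $X$ of $(\bar D,g)$ onto a convex cap with its
intrinsic metric. It is unique up to isometries of $\mathbb R^3$ preserving $\{x_3\ge0\}$, and
$X\in C^\infty(D)\cap C^{0,1}(\bar D)$;

$\operatorname{(2)}$ if $\kappa>0$ on $\partial D$, then $X\in C^\infty(\bar D)$.}
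\smallskip

In his address \cite{H2}, Hong asked under what conditions the Dirichlet problem has a
solution which is smooth up to the boundary. Theorem A(2) gives a sufficient condition, and leaves
open what happens to Pogorelov's solution at the zeros of $\kappa$.
Other boundary degeneracies have been studied. Hong \cite{H1} allowed $K$ to vanish on $\partial D$
with $\kappa>0$. Han, Hong and Huang \cite{HHH} combined de Giorgi iteration with
blowup arguments to treat surfaces with $K=0$ and $\kappa<0$ on the boundary. Urbas \cite{U}
proved the smoothness of graphs of prescribed Gauss curvature which become
vertical over a given uniformly convex boundary. We are not aware of an earlier
description of the cap at a zero of $\kappa$.

In this paper, we settle the boundary regularity problem in the full range $\kappa\ge 0$ of
Theorem A(1). We use the following terms.

\begin{dfn}
The cap is {\it vertical} at $P\in\partial D$ if every support plane of $\mathcal B$ at
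$X(P)$ is parallel to the $x_3$-axis. We say $X$ is {\it exactly $C^{1,\beta}$} at $P$ if it is
$C^{1,\beta}$ near $P$, but is not $C^{1,\alpha}$ near $P$ for any $\alpha>\beta$.
Here and below, ``near $P$'' means in a neighborhood of $P$ in $\bar D$.
\end{dfn}

Our main theorem concerns zeros of finite order. Such an order is even, since $\kappa\ge0$.

\begin{theorem}\label{T1}
Let $g\in\mathcal G$ and $P\in\partial D$ be a zero of $\kappa$ of finite order $k$. Then, one
of the following holds:

$\operatorname{(I)}$ the cap is vertical at $P$, and $X$ is $C^\infty$ near $P$;

$\operatorname{(II)}$ the cap is vertical at $P$, and $X$ is exactly $C^{1,1/k}$ at $P$;

$\operatorname{(III)}$ the cap is not vertical at $P$, and $X$ is exactly $C^{1,1/(k+1)}$ at $P$.
\end{theorem}

The second result covers all other boundary points.

\begin{theorem}\label{T2}
Let $g\in\mathcal G$ and $P\in\partial D$. Then, $X$ is $C^\infty$ near $P$ in each of the following
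cases:

$\operatorname{(1)}$ $\kappa(P)>0$, or $\kappa\equiv0$ near $P$;

$\operatorname{(2)}$ $\kappa$ vanishes to infinite order at $P$, and $X$ is $C^{1,\alpha}$ near $P$ for
some $\alpha>0$.

\noindent
Moreover, the metrics with $X\in C^\infty(\bar D)$ form an open subset of $\mathcal G$ in the
$C^\infty$-topology.
\end{theorem}

It follows that $X\in C^\infty(\bar D)$ if and only if $X\in C^{1,\alpha}(\bar D)$ for some $\alpha>1/2$.
In particular, a cap with bounded mean curvature is smooth up to the boundary. The singular set
is always closed and nowhere dense in $\partial D$. If $g$ is analytic in $\bar D$, this set is finite and
$X\in C^{1,\alpha}(\bar D)$ for some $\alpha>0$. These conclusions are sharp, even for $K\equiv1$.

\begin{theorem}\label{T3}
$\operatorname{(1)}$ For every even $k\ge2$, each of $\operatorname{(I)}$, $\operatorname{(II)}$ and
$\operatorname{(III)}$ occurs for a convex domain with analytic boundary in the unit sphere.

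$\operatorname{(2)}$ There are a convex domain with $C^\infty$-boundary in the unit sphere and a
boundary set $Z$ of positive length such that $X$ is not $C^1$ near any point of $Z$.
\end{theorem}

Hence, $\kappa>0$ cannot be relaxed to $\kappa\ge0$ in Theorem A(2), and $C^{0,1}(\bar D)$ cannot be
improved to $C^1(\bar D)$ in Theorem A(1). The germ of the metric at $P$ does not
determine which alternative holds in Theorem \ref{T1}. See Remark \ref{R-germ}.

The Darboux equation for the height degenerates where the cap is vertical, and the estimates behind
Theorem A(2) require a positive lower bound of $\kappa$. We work instead with the support functions of
the horizontal sections. This is a form of the partial Legendre transform, a standard tool for
Monge-Amp\`ere equations in the plane \cite{S}. The equation then becomes uniformly elliptic, and the
degeneracy passes to a Robin boundary condition whose coefficient is $\kappa$ evaluated at an unknown
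point. The proofs have three steps:

Step 1. Derive a $C^{3/4}$-estimate from a smallness condition at one scale;

Step 2. Derive estimates of all orders from the $C^{3/4}$-estimate;

Step 3. Classify the blowups at points where the smallness condition fails.

Section \ref{S2} contains the equations. Steps 1 and 2 are carried out in Sections \ref{S3} and
\ref{S4}, where we also prove Theorem \ref{T2}. Section \ref{S5} contains Step 3 and the proof of
Theorem \ref{T1}, and Section \ref{S6} the proof of Theorem \ref{T3}. In the appendix, Section \ref{S7},
we prove the Liouville theorem needed for Step 3.

\section{Equations near Boundary}\label{S2}

In this section, we reduce the problem to a boundary value problem in a strip.

Let $g\in\mathcal G$. Fix $\bar y\in(0,1]$ such that $2\bar y$ is less than the height of the cap.
We call a constant {\it controlled} if it depends only on $\bar y$ and on upper bounds for
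$g$, $g^{-1}$, $K^{-1}$ and finitely many of their derivatives. No positive lower bound of $\kappa$ is involved.
Set
$${\bf n}(p)=(\cos p,\sin p,0),\quad {\bf t}={\bf n}_p,\quad {\bf e}=(0,0,1),$$
and
$$h(p,y)=\max\{x\cdot{\bf n}(p):\ x\in\mathcal B,\ x_3=y\}.$$
Then $h$ is concave and even in $y$. For $0<y\le\bar y$, the section of the cap at height $y$ is a
smooth curve of positive curvature, and $h$ is smooth. Put
$$w=-h_y,\quad W=\frac{w}{\sqrt{1+w^2}},\quad r=h_{pp}+h>0.$$
By concavity, $0\le w\le \operatorname{diam}\mathcal B/\bar y$ and $w$ is nondecreasing in $y$. We define
$w(p,0)$ as the limit of $w(p,y)$ as $y\to0$. The cap is parametrized by
$Y=h{\bf n}+h_p{\bf t}+y{\bf e}$, and
\begin{equation}\label{dY}
dY=(r\,dp-w_p\,dy)\,{\bf t}+\sqrt{1+w^2}\,dy\,{\bf b},\quad\text{where }
{\bf b}=\frac{{\bf e}-w{\bf n}}{\sqrt{1+w^2}}.
\end{equation}
Let $\Phi=X^{-1}\circ Y$, and let $(e_1,e_2)$ be the orthonormal frame which $dX$ maps to
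$({\bf t},{\bf b})$. Fix a smooth orthonormal frame $(f_1,f_2)$ on $\bar D$ with the same orientation, and let
$\vartheta$ be the angle from $f_1$ to $e_1$. We write $U=(W,\Phi,\vartheta)$. The symbol $\nabla$ applied to
functions of $z=(p,y)$ denotes the Euclidean gradient.

\begin{lemma}\label{L-eq}
For $0<y\le\bar y$, we have $w>0$,
\begin{equation}\label{rA}
r=Aw_y,\quad\text{where } A=\frac1{K(\Phi)(1+w^2)^2},
\end{equation}
and
\begin{equation}\label{eqw}
w_{pp}+(Aw_y)_y+w=0.
\end{equation}
Moreover,
\begin{equation}\label{eqU}
\nabla(\Phi,\vartheta)=F_0(U)+F_1(U)\nabla W,
\end{equation}
where $F_0$ and $F_1$ are smooth, with controlled derivatives on the range of $U$.
\end{lemma}

\begin{proof}
The outer normal is parallel to ${\bf n}+w{\bf e}$. By \eqref{dY}, the second fundamental form is
$(r\,dp^2+w_y\,dy^2)/\sqrt{1+w^2}$ and the first fundamental form has determinant $r^2(1+w^2)$.
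This yields \eqref{rA}. Hence $w_y>0$ and $w>0$. Next, \eqref{eqw} is the identity $r_y=-w_{pp}-w$.
Since $d{\bf t}\cdot{\bf b}=W\,dp$, we have
$$d\Phi=(r\,dp-w_p\,dy)\,e_1+\sqrt{1+w^2}\,dy\,e_2,\qquad d\vartheta=W\,dp-\Phi^*\varpi,$$
where $\varpi$ is the connection form of $(f_1,f_2)$. This implies \eqref{eqU}.
\end{proof}

Note that $A$ lies between two positive controlled constants. For $y_1>0$ and any Lipschitz function
$\phi$ with compact support in $\mathbb R\times[0,\bar y)$, we get from \eqref{eqw}
\begin{equation}\label{weak1}
\int_{\{y>y_1\}}(w_p\phi_p+Aw_y\phi_y-w\phi)+\int_{\{y=y_1\}}\phi\, r\,dp=0.
\end{equation}
For $z_0=(p_0,y_0)$ with $y_0\ge0$, set
\begin{gather*}
Q_\rho(z_0)=\{(p,y):\ |p-p_0|<\rho,\ |y-y_0|<\rho,\ y>0\},\\
E(z_0,\rho)=\rho+\osc_{Q_\rho(z_0)}w .
\end{gather*}
We omit $z_0$ if it is the origin. All such sets are assumed to lie in $\{y<\bar y\}$.

\begin{lemma}\label{L-length}
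With $E=E(z_0,\rho)$ and a controlled constant $C$, we have
$$\|\nabla w\|_{L^2(Q_{3\rho/4}(z_0))}\le CE,\qquad \osc_{Q_{\rho/2}(z_0)}(\Phi,\vartheta,A)\le CE,$$
and $\int r\,dp\le CE$ along each horizontal segment in $Q_{\rho/2}(z_0)$. Moreover, for
$0<y\le\bar y/4$ and $\sqrt\rho\le\bar y/4$,
\begin{equation}\label{logmod}
\int_{p_0-\rho}^{p_0+\rho}r(p,y)\,dp\le C|\log\rho|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=\eta^2(w-\inf_{Q_\rho(z_0)}w)$ in \eqref{weak1}, with a cutoff function $\eta$. The last integral
is nonnegative, and letting $y_1\to0$ gives the first estimate. Taking $\phi$ to be a cutoff function, we then
get the bound of $\int r\,dp$. By Fubini's theorem, $\int|w_p|\,dy\le CE$ along some vertical segment
crossing $Q_{\rho/2}(z_0)$. So any two points of $Q_{\rho/2}(z_0)$ are joined by a path of three segments whose
image under $\Phi$ has length at most $CE$. The oscillation estimate follows. Last, the first estimate bounds
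$\nabla w$ in $L^2$ over a period of the strip $\{0<y<\bar y/2\}$. We obtain \eqref{logmod} by taking for $\phi$ the
logarithmic cutoff function between the radii $\rho$ and $\sqrt\rho$.
\end{proof}

We will approximate $g$ by metrics to which Theorem A(2) applies.

\begin{lemma}\label{L-conv}
Suppose $g_j\to g$ in $\mathcal G$, in the $C^\infty$-topology. Then, after isometries of $\mathbb R^3$,
$X_j\to X$ uniformly and $\mathcal B_j\to\mathcal B$. Moreover, $h_j\to h$ uniformly for $0\le y\le \bar y$, and
$(w_j,\Phi_j,A_j)\to(w,\Phi,A)$ locally uniformly for $0<y\le\bar y$.
\end{lemma}

\begin{proof}
After translations, any subsequence has a further subsequence along which $X_j\to X'$ and
$\mathcal B_j\to\mathcal B'$. The surface $\partial\mathcal B_j$ is isometric to the double of $(\bar D,g_j)$. The intrinsic
metrics of converging convex surfaces converge \cite[Chapter III]{A}. Hence $X'$ and its mirror image map the double of
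$(\bar D,g)$ isometrically onto $\partial\mathcal B'$. This double has positive area and no flat open subset, so
$\mathcal B'$ has interior points. By Theorem A(1), $X'$ is congruent to $X$. The other assertions follow from the
concavity of $h_j$ in $y$, the smoothness of $h$ and the strict convexity of the sections.
\end{proof}

By the {\it approximations} of $g$, we mean the metrics $g_j=e^{2(|x|^2-1)/j}g$, $x\in\bar D$, with $j$ large. They belong to
$\mathcal G$, satisfy $\kappa_j>0$, and induce the same arc length $s$ on $\partial D$ as $g$. We regard $\kappa$ as a periodic
function of $s$.

\begin{lemma}\label{L-bdry}
The map $\Phi$ extends to a homeomorphism of $(\mathbb R/2\pi\mathbb Z)\times[0,\bar y]$ onto a collar of
$\partial D$. Let $s(p)$ be the arc length parameter of $\Phi(p,0)$, taken to be increasing. Then,
\begin{equation}\label{weak}
\int_{\{y>0\}}(w_p\phi_p+Aw_y\phi_y-w\phi)+\int\phi(p,0)\,ds(p)=0,
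\end{equation}
for $\phi$ as in \eqref{weak1}, and
\begin{equation}\label{BC}
\int_{s(p_1)}^{s(p_2)}\kappa\,ds=\int_{p_1}^{p_2}W(p,0)\,dp .
\end{equation}
The cap is vertical at $\Phi(p,0)$ if and only if $w(p,0)=0$. If $\kappa>0$ on $\partial D$, then $U$ is smooth up to
$y=0$, and
\begin{equation}\label{Robin}
s_p=r,\quad \kappa(s)\,r=W\quad\text{on }y=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{logmod}, the curves $Y(\cdot,y)$ are equicontinuous as $y\to0$. Any limit is a continuous map onto the base
curve $X(\partial D)$ whose value at $p$ has outer normal ${\bf n}(p)$. So the base curve contains no segment, the limit is
unique, and $\Phi$ extends continuously. The measure $ds$ equals $h_{pp}+h$ at $y=0$ and is the weak limit of
$r\,dp$. Thus \eqref{weak1} implies \eqref{weak}.

Suppose $X$ is smooth near a boundary point. The base curve has positive curvature there since $K>0$, and the tangent plane
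is not horizontal since $w$ is bounded. So $(p,y)$ are smooth coordinates up to the boundary near this point, and
\eqref{Robin} follows from $d{\bf t}\cdot{\bf b}=W\,dp$. By Theorem A(2), this applies everywhere if $\kappa>0$ on $\partial D$.
In general, \eqref{BC} holds for the approximations. By Lemma \ref{L-conv} and the strict convexity of the base curve,
$s_j\to s$ locally uniformly. By Lemma \ref{L-length}, $w_j\to w$ weakly in $H^1$ up to $y=0$, so the traces converge in
$L^2$. This proves \eqref{BC}.

If $s$ were constant on an interval, then $w(\cdot,0)=0$ almost everywhere on it by \eqref{BC}. By \eqref{weak}, the
even extension of $w$ would be a nonnegative weak solution of \eqref{eqw} across this interval, contradicting the Harnack
inequality. So $s$ is strictly increasing, the base curve is $C^1$, and $\Phi$ is a homeomorphism. Finally, the support planes of
$\mathcal B$ at $Y(p,0)$ are those with normals ${\bf n}(p)+\lambda{\bf e}$, $|\lambda|\le w(p,0)$.
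\end{proof}

The proof also shows that the cap is vertical at any zero of $\kappa$ near which $X$ is smooth.
When a point $P\in\partial D$ is given, we arrange $P=\Phi(0,0)$ and $s(0)=0$, and set
$$\mu(y)=w(0,y).$$

\section{H\"older Estimates near Boundary}\label{S3}

The aim of this section is a $C^{3/4}$-estimate for the approximations which is independent of $j$. We begin with two
consequences of the linear theory in \cite[Chapter 8]{GT}.

\begin{lemma}\label{L-int}
For $8\rho\le\bar y$ and $0<2y\le\bar y$, with a controlled constant $C$,
$$\sup_{Q_{4\rho}}w\le C\mu(\rho),\qquad y|\nabla w(p,y)|\le CE((p,0),2y).$$
\end{lemma}

\begin{proof}
The first estimate follows from the monotonicity of $w$ in $y$ and the Harnack inequality in
$\{|p|\le4\rho,\ \rho\le y\le4\rho\}$. For the second, de Giorgi's estimate gives a scale invariant H\"older bound of $w$ in
$Q_{y/2}((p,y))$. Lemma \ref{L-length} gives such a bound of $A$, and then the interior $C^{1,\alpha}$-estimate applies.
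\end{proof}

\begin{lemma}\label{L-DG}
Let $z_0=(p_0,0)$ and $\alpha\in(0,1]$. Suppose
$$|s(p)-s(p')|\le N\big(|p-p'|/\rho\big)^\alpha\quad\text{for }p,p'\in[p_0-4\rho,p_0+4\rho].$$
Then, for $z,z'\in Q_\rho(z_0)$,
\begin{gather}
\sup_{Q_\rho(z_0)}w\le C\Big(\inf_{Q_\rho(z_0)}w+N+\rho^2\Big),\label{Harn}\\
|w(z)-w(z')|\le C\big(E(z_0,2\rho)+N\big)\big(|z-z'|/\rho\big)^{\alpha'},\label{Hold}
\end{gather}
where $C$ and $\alpha'\in(0,1)$ depend only on $\alpha$ and controlled constants. If $A$ is H\"older continuous in $Q_{2\rho}(z_0)$,
then, with $C$ depending also on its H\"older exponent and norm,
\begin{equation}\label{Lip}
E(z_0,\theta\rho)\le C\big(\theta E(z_0,2\rho)+N+\rho^2\big)\quad\text{for }0<\theta<1.
\end{equation}
\end{lemma}

\begin{proof}
Translate and dilate the variables so that $Q_\rho(z_0)$ becomes $Q_1$. Let $S(p,y)$ be the mean of $s$ over
$[p-y,p+y]$. Since $s$ is monotone, $|\nabla S|\le(s(p+y)-s(p-y))/y$. Hence, in $Q_2$,
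$$|\nabla S|\le CNy^{\alpha-1},\qquad\int_{-2}^2|\nabla S|\,dp\le CN.$$
So $\|\nabla S\|_{L^q(Q_2)}\le CN$ for $q=2+\alpha$. Also,
$$\int\phi(p,0)\,ds=\int_{\{y>0\}}(S_y\phi_p-S_p\phi_y).$$
Extend $w$ and $A$ evenly in $y$. By \eqref{weak},
$$w_{pp}+(Aw_y)_y=\operatorname{div}G-\rho^2w\quad\text{in }B_2,\qquad\|G\|_{L^q(B_2)}\le CN.$$
Write $w=w'+w''$, where $w'$ solves the homogeneous equation and $w''\in H^1_0(B_2)$. As $q>2$,
Theorems 8.16 and 8.24 in \cite{GT} bound $w''$ in $L^\infty(B_2)$ and in $C^{\alpha'}(B_{3/2})$ by $C(N+\rho^2)$.
The three assertions follow by applying to $w'$ the Harnack inequality, de Giorgi's estimate and the
$C^{1,\alpha}$-estimate, respectively.
\end{proof}

The next lemma treats at once the scales at which \eqref{Robin} resembles a Dirichlet, a Robin or a Neumann condition.

\begin{lemma}\label{L-decay}
There are controlled constants $\theta\in(0,1/8)$ and $\delta>0$ with the following property. Suppose $\kappa>0$ on
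$\partial D$. Let $z_0=(p_0,0)$ and $\kappa_0=\kappa(s(p_0))$. If $E(z_0,\rho)\le\delta$ and
\begin{equation}\label{freeze}
|\kappa(s(p))-\kappa_0|\le\delta(\kappa_0+\rho)\quad\text{for }|p-p_0|<\rho/2,
\end{equation}
then $E(z_0,\theta\rho)\le\theta^{3/4}E(z_0,\rho)$.
\end{lemma}

\begin{proof}
The constant $\theta$ will be fixed at the end. If no $\delta$ works, there are caps with common controlled constants,
points $z_i$ and radii $\rho_i$ which satisfy the hypotheses with $\delta_i\to0$ and violate the conclusion. Let
$E_i=E(z_i,\rho_i)$, let $m_i\ge0$ be the infimum of $w_i$ in $Q_{\rho_i}(z_i)$, and set
$$v_i(z)=\frac{w_i(z_i+\rho_iz)-m_i}{E_i},\qquad M_i=\frac{m_i}{E_i}.$$
Then $0\le v_i\le1$ in $Q_1$, and $\|\nabla v_i\|_{L^2(Q_{1/2})}\le C$ by Lemma \ref{L-length}. By the same lemma, along
a subsequence the rescaled coefficients converge uniformly in $Q_{1/2}$ to a constant $A_\infty$. We may assume $v_i\to v$
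weakly in $H^1(Q_{1/2})$ and locally uniformly for $y>0$. Since $\rho_i^2/E_i\to0$, we have $v_{pp}+A_\infty v_{yy}=0$.

For $|p|<1/2$, set $f_i=\rho_ir_i/E_i$ and $b_i=\kappa_i\sqrt{1+w_i^2}/\rho_i$, both evaluated at $z_i+\rho_i(p,0)$.
Then $f_i\ge0$ is the conormal derivative of $v_i$. By \eqref{Robin}, Lemma \ref{L-length} and \eqref{freeze},
$$b_if_i=v_i+M_i,\qquad\int_{-1/2}^{1/2}f_i\,dp\le C,\qquad|b_i-b_i(0)|\le C\delta_i(b_i(0)+1).$$
Along a further subsequence, one of the following cases occurs.

{\it Case 1.} $b_i(0)\to0$. Then $\int v_i(p,0)\,dp\to0$. So $v=0$ on $y=0$, and $v\le Cy$ in $Q_{1/4}$. As $v_i$ is
nonnegative and increasing in $y$,
$$\osc_{Q_\theta}v_i\le\sup_{|p|\le\theta}v_i(p,\theta)\le C\theta+o(1).$$

{\it Case 2.} $1/b_i(0)\to\lambda\in[0,\infty)$. Then $b_i/b_i(0)\to1$ uniformly, and $M_i/b_i(0)$ is bounded. We may assume that
$M_i/b_i(0)\to c$, so that $f_i-\lambda v_i-c\to0$ uniformly. In particular, the $f_i$ are uniformly bounded, and
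$v_i\to v$ uniformly in $Q_{1/8}$ by \eqref{Hold}. The limit satisfies $A_\infty v_y=\lambda v+c$ on $y=0$, and so is smooth
up to $y=0$. For $l\ge1$, the function $u=\partial_p^lv$ satisfies $A_\infty u_y=\lambda u$ on $y=0$. Since $\lambda\ge0$,
$$\int\eta^2|\nabla u|^2\le C\int|\nabla\eta|^2u^2,$$
for any cutoff function $\eta$, with $C$ independent of $\lambda$ and $c$. We use this for $l=1,2$ and recover the
remaining derivatives from the equation. Then $\|v\|_{H^3(Q_{1/4})}\le C$, and $|\nabla v|\le C$ in $Q_{1/4}$. Again
$\osc_{Q_\theta}v_i\le C\theta+o(1)$.

In both cases, $E(z_i,\theta\rho_i)/E_i\le C_1\theta+o(1)$, where $C_1$ is controlled and independent of $\theta$. We reach a
contradiction by fixing $\theta$ with $C_1\theta<\theta^{3/4}$.
\end{proof}

\begin{theorem}\label{T-Holder}
For any integer $k\ge2$ and $N\ge1$, there is an $\varepsilon>0$, depending only on $k$, $N$ and controlled constants,
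with the following property. Let $P\in\partial D$ satisfy one of the conditions

$\operatorname{(a)}$ $\kappa(0)>0$;

$\operatorname{(b)}$ $\kappa(0)=0$, $|\kappa''(s)|\le N|s|^{k-2}$ for all $s$, and $\mu(\rho)<\varepsilon\rho^{1/k}$ for some
$\rho\in(0,\varepsilon^2)$.

\noindent
Then, for some $R>0$, the functions $U_j$ of the approximations are bounded in $C^{3/4}(Q_R)$, uniformly for large $j$.
\end{theorem}

\begin{proof}
We claim that $E_j(z_0,\rho')\le C\rho'^{3/4}$ for all $z_0=(p_0,0)$ near the origin, all small $\rho'$ and all large $j$, with
$C$ independent of $j$.

In case (a), \eqref{Robin} shows that the $s_j$ are uniformly Lipschitz near $0$. By \eqref{Hold}, the $w_j$ are uniformly
H\"older continuous near the origin. So Lemma \ref{L-decay} applies at all sufficiently small scales, and the claim follows.

Consider case (b). For large $j$, we have $w_j(0,\rho)<\varepsilon\rho^{1/k}$. Also $\rho\le\varepsilon\rho^{1/k}$.
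By Lemmas \ref{L-int} and \ref{L-length}, there is a controlled constant $C_2$ such that, with $L=C_2\varepsilon\rho^{1/k}$,
$$E_j(z_0,\rho)\le L\quad\text{for }|p_0|\le\rho,\qquad|s_j(p)|\le L\quad\text{for }|p|\le2\rho.$$
Set $\omega=2N(2L)^{k-2}$. Since $\kappa'(0)=0$, we have for large $j$ that $|\kappa_j''|\le\omega$ on $[-2L,2L]$ and
$|\kappa_j'|\le\omega L$ on $[-L,L]$. Taylor's formula with increment $-\kappa_j'/\omega$, together with $\kappa_j\ge0$, gives
Glaeser's inequality \cite{G},
$$(\kappa_j')^2\le2\omega\kappa_j\quad\text{on }[-L,L].$$
Let $|p_0|\le\rho$, $\rho'\le\rho$ and $E'=E_j(z_0,\rho')$. For $|p-p_0|<\rho'/2$, Lemma \ref{L-length} yields
$$|\kappa_j(s_j(p))-\kappa_0|\le C\sqrt{\omega\kappa_0}\,E'+C\omega E'^2\le\delta\kappa_0+C\delta^{-1}\omega E'^2,$$
where $\kappa_0=\kappa_j(s_j(p_0))$. Thus Lemma \ref{L-decay} applies at the scale $\rho'$ whenever
$$E'\le\delta\quad\text{and}\quad C\omega E'^2\le\delta^2\rho'.$$
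For $\varepsilon$ small, both inequalities hold at $\rho'=\rho$, because $\omega L^2\le N(2C_2\varepsilon)^k\rho$. By the conclusion of
Lemma \ref{L-decay}, neither $E'$ nor $E'^2/\rho'$ increases when $\rho'$ is replaced by $\theta\rho'$. So the lemma applies at
all the scales $\theta^l\rho$, and the claim follows.

By the claim, Lemma \ref{L-int} and \eqref{eqU}, we have $|\nabla U_j|\le Cy^{-1/4}$ near the origin. We normalize $\vartheta_j$ by adding a
multiple of $2\pi$. Integration then gives the desired bound.
\end{proof}

\section{Higher Order Estimates near Boundary}\label{S4}

We now pass from the $C^{3/4}$-estimate to smoothness, and then prove Theorem \ref{T2}. As in the linear theory of
degenerate equations \cite{KN}, commutators are absorbed by means of the inequality $(\kappa')^2\le C\kappa$.

\begin{theorem}\label{T-smooth}
Under either condition of Theorem \ref{T-Holder}, $X$ is $C^\infty$ near $P$.
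\end{theorem}

\begin{proof}
We first estimate the approximations and omit the index $j$. Fix an integer $m\ge1$ and set $d=m+\frac14$. For
$R/2\le\rho\le R$, let
$$J(\rho)=1+\int_{Q_\rho}|D^{m+1}U|^2,$$
which is finite by Lemma \ref{L-bdry}. Constants below are independent of $j$.

Since $U$ is bounded in $C^{3/4}(Q_R)$, Nirenberg's interpolation inequality with a H\"older norm \cite{N2} gives, for
$1\le i\le m+1$,
$$\|D^iU\|_{L^{q_i}(Q_\rho)}\le CJ(\rho)^{1/q_i},\quad\text{where }q_i=\frac{2d}{i-\frac34}.$$
Consider a product $\Pi$ of $l$ derivatives of components of $U$, of orders $i_1,\dots,i_l\in\{1,\dots,m+1\}$.
Its {\it weight} is $I=i_1+\dots+i_l$. We call $\Pi$ {\it good} if $I-\frac34l\le2d-\frac14$. For a good product,
the H\"older inequality yields
\begin{equation}\label{good}
\int_{Q_\rho}|\Pi|\le CJ(\rho)^{1-\frac1{8d}}.
\end{equation}
A product is good if $I\le2m+1$, or if $I\le2m+2$ and $l\ge3$, or if $I\le2m+3$ and $l\ge4$.

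Write \eqref{eqw} as
\begin{equation}\label{eqW}
(a_1W_p)_p+(a_2W_y)_y+w=0,\qquad r=a_2W_y,
\end{equation}
where $a_1=(1-W^2)^{-3/2}$ and $a_2=Aa_1$ are smooth positive functions of $U$. Let $R/2\le\rho<\rho'\le R$, and let
$\eta$ be a cutoff function between $Q_\rho$ and $Q_{\rho'}$. A superscript $(m)$ on $W$ or $r$ denotes $\partial_p^m$.
We apply $\partial_p^m$ to \eqref{eqW}, multiply by $\eta^2W^{(m)}$ and integrate by parts. The commutators with $a_1$ and
$a_2$ in which $\eta$ is not differentiated give products of weight $2m+2$ with at least three factors. All other interior error terms
have weight at most $2m+1$. Hence,
\begin{equation}\label{energy}
\frac1C\int\eta^2|\nabla W^{(m)}|^2+\int_{\{y=0\}}\eta^2r^{(m)}W^{(m)}\,dp\le\frac{C}{\rho'-\rho}J(\rho')^{1-\frac1{8d}}.
\end{equation}

On $y=0$, differentiating \eqref{Robin} gives
$$W^{(m)}=\kappa r^{(m)}+\kappa'P_2+\sum_{l=3}^{m+1}\frac{d^{\,l-1}\kappa}{ds^{l-1}}P_l,$$
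where $P_l$ is a linear combination of products $r^{(i_1-1)}\cdots r^{(i_l-1)}$ with $i_1+\dots+i_l=m+1$ and all
$i_\nu\ge1$. Since $\kappa$ is nonnegative and periodic, $(\kappa')^2\le2\kappa\sup|\kappa''|$. Therefore,
$$r^{(m)}\big(\kappa r^{(m)}+\kappa'P_2\big)\ge-CP_2^2.$$
In the terms with $l\ge3$, we have $i_\nu\le m-1$, and we integrate by parts once in $p$ to replace $r^{(m)}$ by
$r^{(m-1)}$. Each $r^{(i-1)}$ is a sum of products of weight $i$, with bounded coefficients. Thus the boundary integral in
\eqref{energy} is at least
$$-\frac{C}{\rho'-\rho}\sum\int_{-\rho'}^{\rho'}|\Pi(p,0)|\,dp,$$
where each $\Pi$ has weight at most $2m+2$ and at least four factors, all of order at most $m$. Now
$$\int_{-\rho'}^{\rho'}|\Pi(p,0)|\,dp\le C\int_{Q_{\rho'}}(|\Pi|+|\Pi_y|),$$
and $\Pi$ and all terms of $\Pi_y$ are good. By \eqref{good}, $\int_{Q_\rho}|\nabla W^{(m)}|^2$ is bounded by the right-hand side of
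\eqref{energy}.

By \eqref{eqW} and \eqref{eqU}, each derivative of $U$ of order $m+1$ is a combination, with bounded coefficients, of
$\nabla W^{(m)}$ and of products of weight at most $m+1$ whose factors have order at most $m$. The squares of these products are
good. We conclude
$$J(\rho)\le\frac{C}{\rho'-\rho}J(\rho')^{1-\frac1{8d}}\le\frac12J(\rho')+\frac{C}{(\rho'-\rho)^{8d}}.$$
The iteration lemma \cite[Lemma 4.3]{HL} yields $J(R/2)\le C$.

Letting $j\to\infty$, we find that $U$, and hence $Y$, is smooth in $\bar Q_{R/2}$ for the metric $g$, and that
\eqref{Robin} holds there. If $w(0,0)>0$, then $r(0,0)>0$ by \eqref{Robin}. If $w(0,0)=0$, then $r(0,0)>0$ by the Hopf lemma
for \eqref{eqw}. By \eqref{dY}, $\Phi$ is a local diffeomorphism at the origin, and $X=Y\circ\Phi^{-1}$ is smooth near $P$.
\end{proof}

The next lemma relates the regularity of $X$ to the growth of $\mu$. Set
$$f=h(0,0)-X\cdot\big({\bf n}(0)+\mu(0){\bf e}\big)\ge0 .$$

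\begin{lemma}\label{L-mu}
Suppose $X$ is $C^{1,\alpha}$ near $P$, with $0<\alpha\le1$. Then $f\le C\operatorname{dist}(\cdot,P)^{1+\alpha}$ near $P$, and
$\mu(y)-\mu(0)\le Cy^\alpha$ for small $y$.
\end{lemma}

\begin{proof}
The tangent plane at $P$ is the limit of those at $\Phi(0,y)$, and so has the normal ${\bf n}(0)+\mu(0){\bf e}$. Hence $f$ and
$df$ vanish at $P$, which gives the first estimate. This plane is not horizontal, so there is a point of height $y$ within
distance $Cy$ of $P$. Therefore $h(0,y)\ge h(0,0)-\mu(0)y-Cy^{1+\alpha}$, that is,
$\int_0^y(\mu-\mu(0))\le Cy^{1+\alpha}$. It remains to use the monotonicity of $\mu$.
\end{proof}

\begin{lemma}\label{L-open}
Suppose $g_j\to g$ in $\mathcal G$, $P_j\to P$ in $\partial D$, and $X$ is smooth near $P$. Then $X_j$ is smooth near $P_j$ for large $j$.
\end{lemma}

\begin{proof}
By Theorem \ref{T-smooth}, we may assume $\kappa_j(P_j)=0$ for all $j$. Then $\kappa(P)=0$, the cap of $g$ is vertical at $P$, and
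$\mu(y)\le Cy$ by Lemma \ref{L-mu}. Take $k=2$, and $N$ and $\varepsilon$ valid for $g$ and all $g_j$ with $j$ large. Fix
$\rho<\varepsilon^2$ with $\mu(\rho)<\varepsilon\rho^{1/2}$. The base curve of $g$ is $C^1$, so the $p$-coordinate of $P_j$ tends to that of $P$.
By Lemma \ref{L-conv}, condition (b) holds for $g_j$ at $P_j$ when $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The case $\kappa(P)>0$ is contained in Theorem \ref{T-smooth}. The openness follows from Lemma \ref{L-open} and the compactness
of $\partial D$. In the remaining cases, $\kappa$ vanishes to infinite order at $P$. It suffices to prove
\begin{equation}\label{mudecay}
\mu(y)\le Cy^{\alpha_0}\quad\text{for some }\alpha_0>0,
\end{equation}
since (b) then holds with any $k>\max\{1,1/\alpha_0\}$ and a suitable $N$.

If $\kappa\equiv0$ near $P$, then $w$ has zero trace near the origin by \eqref{BC}, and \eqref{mudecay} is the boundary H\"older estimate
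for the Dirichlet problem \cite[Theorem 8.27]{GT}.

In case (2), by Lemma \ref{L-mu}, we need only show $\mu(0)=0$. Suppose $\mu(0)>0$. As $X$ is $C^1$ near $P$, we have
$W(p,0)\ge c>0$ for small $p$. By \eqref{BC}, $|p|=O(|s(p)|^m)$ for every $m$. Since $df/ds=\sin p$ on $\partial D$, we get
$f=O(|s|^m)$ there. Near $X(P)$, the cap is a $C^1$-graph over its base. Regarded as a function on the base, $f$ is convex and
$\det D^2f\ge\mu(0)^2K\ge c$. For small $s,t>0$, let $T$ be the triangle whose vertices are $X(P)$, the point of the base curve with
parameter $s$, and $X(P)-t{\bf n}(0)$. Its area is at least $st/4$. By convexity and Lemma \ref{L-mu},
$0\le f\le C(s^m+t^{1+\alpha})$ on $T$. A comparison with a quadratic polynomial on the largest ellipse in $T$ gives
$\osc_Tf\ge c|T|$. Hence
$$st\le C(s^m+t^{1+\alpha}).$$
This is false for $t=s^{2/\alpha}$, $m>1+2/\alpha$ and $s$ small.
\end{proof}

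\section{Blowups at Zeros of Finite Order}\label{S5}

In this section, $P$ is a zero of order $k$, so that $\kappa(s)=c_*s^k+O(|s|^{k+1})$ with $c_*>0$. We find the asymptotic
behavior of $w$ when $X$ is not smooth near $P$. The proof uses Theorem \ref{T-Liou} in the appendix.

\begin{lemma}\label{L-upper}
Suppose $\kappa(s)\ge c_0s^k$ for $|s|\le s_0$. There are positive constants $C$, $\Lambda$ and $\rho_0$, depending only on
$k$, $c_0$, $s_0$ and controlled constants, such that, for $\rho\le\rho_0$,
\begin{equation}\label{sHold}
|s(p)-s(p')|\le C\big(\mu(\rho)|p-p'|\big)^{\frac1{k+1}}\quad\text{for }p,p'\in[-4\rho,4\rho].
\end{equation}
If the cap is vertical at $P$, then $\mu(\rho)\le\Lambda\rho^{1/k}$ for $\rho\le\rho_0$.
\end{lemma}

\begin{proof}
By \eqref{logmod}, we can choose $\rho_0$ so that $|s(p)|\le s_0$ for $|p|\le4\rho_0$. The integral of $\kappa$ over a subinterval of
$[-s_0,s_0]$ of length $\ell$ is at least $c\ell^{k+1}$. So \eqref{sHold} follows from \eqref{BC} and Lemma \ref{L-int}.
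If $\mu(0)=0$, then \eqref{Harn} and \eqref{sHold} give
$$\mu(\rho)\le C\big(\mu(\rho)\rho\big)^{\frac1{k+1}}+C\rho^2,$$
which implies the last assertion.
\end{proof}

\begin{theorem}\label{T-asym}
Set $\beta=1/(k+1)$ if the cap is not vertical at $P$. Set $\beta=1/k$ if it is vertical at $P$ and $X$ is not smooth near $P$.
Let $a=\sqrt{K(P)}\,(1+\mu(0)^2)$ and $\zeta=p+iay$. Then, in both cases, there is a $\lambda>0$ such that, as $\zeta\to0$ with $y>0$,
\begin{gather}
w=\mu(0)+a\lambda\Re(-i\zeta)^\beta+o(|\zeta|^\beta),\label{asym0}\\
r+\frac ia\,w_p=\big(\lambda\beta+o(1)\big)(-i\zeta)^{\beta-1}.\label{asym1}
\end{gather}
\end{theorem}

\begin{proof}
By Lemma \ref{L-upper}, in both cases the hypothesis of Lemma \ref{L-DG} holds at the origin, for all small $\rho$, with
$\alpha=1/(k+1)$ and $N=C\rho^\beta$. We claim
\begin{equation}\label{Ebeta}
E(\rho)\le C\rho^\beta.
\end{equation}
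In the vertical case, this follows from Lemmas \ref{L-int} and \ref{L-upper}. In the other case, $w$ is H\"older continuous
near the origin by \eqref{Hold}, and so is $A$ by Lemma \ref{L-length}. Then \eqref{Lip} reads
$E(\theta\rho)\le C\theta E(2\rho)+C\rho^\beta$, and \eqref{Ebeta} follows by iteration since $\beta<1$.

Define
$$w^\rho(z)=\rho^{-\beta}\big(w(\rho z)-\mu(0)\big),\qquad s^\rho(p)=\rho^{-\beta}s(\rho p).$$
By \eqref{Ebeta}, \eqref{Hold}, \eqref{sHold} and Lemma \ref{L-length}, the functions $w^\rho$, $s^\rho$ and $A(\rho\,\cdot)$ are
bounded in a H\"older norm on each bounded set, $w^\rho$ is bounded in $H^1$ there, and $A(\rho\,\cdot)\to a^{-2}$. Let
$(v,\xi)$ be the limit of $(w^\rho,s^\rho)$ along a sequence $\rho\to0$. By \eqref{weak},
$$\int_{\{y>0\}}(v_p\phi_p+a^{-2}v_y\phi_y)+\int\phi(p,0)\,d\xi=0.$$
So $v/a$ is the imaginary part of a holomorphic function $F$ of $\zeta$ in the upper half-plane $\mathbb H$, with
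$\partial_p\Re F=a^{-2}v_y$. The H\"older bounds of $v$ give
$|F'|\le C|\zeta|^{\beta-\alpha'}(\Im\zeta)^{\alpha'-1}$. Hence $F$ is continuous in $\bar{\mathbb H}$ and, with the normalization
$F(0)=0$, satisfies $|F|\le C|\zeta|^\beta$. The weak formulation shows $\Re F=\xi$ on $\mathbb R$.

If the cap is not vertical, the limit of \eqref{BC} is
$$\frac{c_*}{k+1}\xi(p)^{k+1}=W(0,0)\,p.$$
Then $\Re F$ and $\Re\big(i\lambda(-i\zeta)^\beta\big)$ agree on $\mathbb R$ for a unique $\lambda>0$. Both have sublinear growth,
so $F=i\lambda(-i\zeta)^\beta$.

If the cap is vertical, then $\Im F\ge0$ and the limit of \eqref{BC} is
$$\frac{c_*}{k+1}\xi(p)^{k+1}=a\int_0^p\Im F .$$
Since $X$ is not smooth near $P$, Theorem \ref{T-smooth} shows $\mu(\rho)\ge\varepsilon\rho^\beta$ for all small $\rho$. Thus
$\Im F(iy)\ge cy^\beta$ for all $y>0$. By Theorem \ref{T-Liou}, $F=i\lambda(-i\zeta)^\beta$, where $\lambda>0$ is determined by $k$ and $a/c_*$.

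In both cases the limit does not depend on the sequence, which proves \eqref{asym0}. Next, $|s^\rho(p)|\ge c$ for
$1/4\le|p|\le4$ and $\rho$ small. By \eqref{BC}, the conormal derivative of $w^\rho$ on this set is
$$\frac{ds^\rho}{dp}=\frac{\rho^{1-\beta}W(\rho p,0)}{\kappa(\rho^\beta s^\rho(p))}.$$
By the choice of $\beta$, it is bounded in a H\"older norm. The Schauder estimate for the conormal problem \cite{L} then bounds
$w^\rho$ in $C^{1,\alpha''}$, for some $\alpha''>0$, on $\{1/2\le|z|\le2,\ y\ge0\}$. So $w^\rho\to v$ in $C^1$ there. As
$F'=a^{-2}v_y+iv_p/a$, we obtain \eqref{asym1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If (I) fails, Theorem \ref{T-asym} applies, and we must show that $X$ is exactly $C^{1,\beta}$ at $P$. The argument of
$(-i\zeta)^{\beta-1}$ is at most $(1-\beta)\pi/2$ in absolute value. Hence \eqref{asym1} yields, near the origin,
$$C^{-1}|z|^{\beta-1}\le r\le C|z|^{\beta-1},\qquad|w_p|\le Cr.$$
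By \eqref{dY}, the forms $dp$ and $dy$ are bounded with respect to $g$, so $\Phi^{-1}$ is Lipschitz near $P$. By \eqref{eqU},
$|\nabla U|\le C|z|^{\beta-1}$, so $U$ is $C^\beta$ near the origin. Now $dX$ maps $(e_1,e_2)$ to $({\bf t},{\bf b})$, and these
frames are smooth functions of $(p,U)$. Therefore $X$ is $C^{1,\beta}$ near $P$. On the other hand, \eqref{asym0} gives
$\mu(y)-\mu(0)\ge cy^\beta$. By Lemma \ref{L-mu}, $X$ is not $C^{1,\alpha}$ near $P$ for any $\alpha>\beta$.
\end{proof}

\section{Examples}\label{S6}

We now construct the domains in Theorem \ref{T3}. Let
$$\Gamma(x)=\frac{(x,1)}{\sqrt{1+|x|^2}},\quad x\in\mathbb R^2.$$
This map sends lines to great circles. If $\Omega\subset\mathbb R^2$ is a bounded smooth convex domain, then $\Gamma(\bar\Omega)$ defines a
metric in $\mathcal G$ with $K\equiv1$, and $\kappa$ is a smooth positive multiple of the curvature of $\partial\Omega$. For
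$x_0\in\partial\Omega$, let $(\xi_1,\xi_2)$ be Cartesian coordinates centered at $x_0$ in which $\Omega\subset\{\xi_2>0\}$. We consider the condition
\begin{equation}\label{cusp}
\xi_2\le L\quad\text{and}\quad|\xi_1|\le L\Big(\log\frac{eL}{\xi_2}\Big)^{-2}\quad\text{in }\Omega.
\end{equation}
If $\Omega$ satisfies it at $x_0$ with the constant $L$, then $t\Omega$ satisfies it at $tx_0$ with the constant $tL$.

\begin{lemma}\label{L-barrier}
Suppose $\Omega\subset B_1$ satisfies \eqref{cusp} with $L<1/12$. Then the cap of $\Gamma(\bar\Omega)$ is not vertical at $P=\Gamma(x_0)$.
\end{lemma}

\begin{proof}
Let $\ell(\xi_2)=1-\log\xi_2$ and
$$v(\xi)=\int_0^{\xi_2}\Big(6-\frac5{\ell(t)}\Big)dt-\xi_2\ell(\xi_2)^2\xi_1^2.$$
On $\{0<\xi_2\le1,\ |\xi_1|\le\ell^{-2}\}$, we have $0\le v\le6\xi_2$, $v_{11}<0$ and
$$\det D^2v=10-4\ell^2(\ell-1)\xi_1^2-4\ell^2(\ell-2)^2\xi_1^2\ge2.$$
So $D^2v<0$. Set $v_L(\xi)=L^2v(\xi/L)$, and define $\psi$ on $\Gamma(\bar\Omega)$ by $\psi\circ\Gamma=v_L/\sqrt{1+|x|^2}$.
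In the coordinates $x$, with $\nabla^2$ the covariant Hessian,
$$\nabla^2\psi+\psi g=\frac{D^2v_L}{\sqrt{1+|x|^2}},\qquad\det(g_{ij})=(1+|x|^2)^{-3}.$$
Since $\psi\ge0$, it follows that $\nabla^2\psi<0$ and $\det_g\nabla^2\psi\ge2$. The height $X_3$ vanishes on the boundary and satisfies
the Darboux equation $\det_g\nabla^2X_3=1-|\nabla X_3|^2\le1$. At an interior maximum of $X_3-\psi$, we would have
$\nabla^2X_3\le\nabla^2\psi<0$ and hence $\det_g\nabla^2X_3\ge2$. Therefore,
$$X_3\le\psi\le6L\xi_2\le12L\operatorname{dist}(\cdot,P).$$
If the cap were vertical at $P$, its section by the vertical plane normal to the base curve at $X(P)$ would have a vertical
tangent there. Along this section $X_3/\operatorname{dist}(\cdot,P)\to1$, which contradicts $12L<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $\Omega=\{x_1^{k+2}+x_2^2<1\}$ and $x_0=(0,-1)$. For $t>0$, the domain $D_t=\Gamma(t\Omega)$ has analytic boundary, and
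$P_t=\Gamma(tx_0)$ is a zero of $\kappa$ of order $k$. We pull back the metrics to $\bar D$ by diffeomorphisms depending smoothly on
$1/t\in[0,\infty)$, where $D_\infty$ is the hemisphere. Let $T_{\rm I}$ and $T_{\rm III}$ be the sets of $t\in(0,\infty)$ for which (I) and (III) hold at
$P_t$, respectively.

The hemisphere is its own cap. By Lemma \ref{L-open}, $T_{\rm I}$ is open and contains all large $t$. Since
$\xi_2\ge\xi_1^{k+2}/2$ in $\Omega$, \eqref{cusp} holds for some $L$. By Lemma \ref{L-barrier}, $T_{\rm III}$ contains all small $t$.
It is also open. Indeed, the constants in Lemma \ref{L-upper} are locally uniform in $t$. If $t\in T_{\rm III}$, then
$\mu(\rho)\ge\mu(0)>\Lambda\rho^{1/k}$ for some $\rho\le\rho_0$. By Lemma \ref{L-conv}, the inequality $\mu(\rho)>\Lambda\rho^{1/k}$ persists for
nearby parameters, and the corresponding caps are not vertical. As $(0,\infty)$ is connected, some $t$ lies in neither of the two
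disjoint sets. For this $t$, (II) holds by Theorem \ref{T1}.

(2) Construct a Cantor set $\mathcal C\subset[0,1]$ by removing, at the $n$-th step, the middle open interval of length $4^{-n}$ from
each of the $2^{n-1}$ remaining intervals. Then $|\mathcal C|=1/2$. Fix a nonnegative, nonzero $\varphi\in C_0^\infty(-1/4,1/4)$. On an
interval removed at the $n$-th step, with midpoint $\bar\sigma$, set
$$\gamma(\sigma)=c\,e^{-n^2}\varphi\big(4^n(\sigma-\bar\sigma)\big).$$
Set $\gamma=0$ on $\mathcal C$, extend $\gamma$ with period $1$, and choose $c$ so that $\int_0^1\gamma=\pi$. Then $\gamma$ is smooth. The plane
curve of length $2$ with curvature $\gamma$ is closed and centrally symmetric, and bounds a convex domain $\Omega$, which we center at the origin.

Let $\sigma_0$ be a density point of $\mathcal C$. For small $x>0$, the set $\mathcal C$ meets $[\sigma_0+x/3,\sigma_0+2x/3]$. If $n$ is the least
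integer with $2^{-n}\le x/3$, then $[\sigma_0,\sigma_0+x]$ contains an interval removed at step $n+1$. Hence
$$\int_{\sigma_0}^{\sigma_0+x}\gamma\ge\exp(-C\log^2x),$$
and the same holds to the left of $\sigma_0$. In the coordinates at the corresponding boundary point, we get
$|\xi_1|\le\exp\big(-c\sqrt{|\log\xi_2|}\big)$ in $\Omega$ for small $\xi_2$. So \eqref{cusp} holds there with some integer $L$.
Therefore, one constant $L$ serves for a closed set $\mathcal C'\subset\mathcal C$ of positive measure. Fix $t>0$ with $t\Omega\subset B_1$ and $tL<1/12$,
and let $Z$ be the subset of the boundary of $\Gamma(t\Omega)$ corresponding to $\mathcal C'$.

By Lemma \ref{L-barrier}, the cap is not vertical at any $P\in Z$. But $P$ is a limit of boundary points near which $\kappa\equiv0$.
At these points, the cap is smooth by Theorem \ref{T2}, and hence vertical. If $X$ were $C^1$ near $P$, its tangent plane at $P$ would
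be vertical. This plane has the normal ${\bf n}(0)+\mu(0){\bf e}$, and $\mu(0)>0$, a contradiction.
\end{proof}

\begin{remark}\label{R-germ}
Take a domain $D_t$ as in the proof of (1) for which (I) or (II) holds, and rotate the sphere so that $P_t=\Gamma(0)$. Any smooth convex
subdomain of sufficiently small diameter which coincides with $D_t$ near $P_t$ satisfies \eqref{cusp} with $L=1/13$. So (III) holds for
it, although the two disks are isometric near $P_t$.
\end{remark}

\section{Appendix: A Liouville Theorem}\label{S7}

Here we classify the blowups at vertical singular points. The proof rests on a monotone quantity of the type introduced by
Weiss \cite{W} for the obstacle problem.

\begin{theorem}\label{T-Liou}
Let $k\ge2$ be even, $\beta=1/k$, and $b,C_*>0$. Suppose $F$ is holomorphic in $\mathbb H$ and continuous in $\bar{\mathbb H}$, with
$$\Im F\ge0,\qquad|F(\zeta)|\le C_*|\zeta|^\beta,\qquad\Im F(iy)\ge y^\beta/C_*\quad\text{for }y>0,$$
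and suppose $\xi=\Re F|_{\mathbb R}$ satisfies
\begin{equation}\label{model}
\frac{\xi(p)^{k+1}}{k+1}=b\int_0^p\Im F\quad\text{for }p\in\mathbb R.
\end{equation}
Then $F=i\lambda(-i\zeta)^\beta$, where $\lambda>0$ is given by
$\beta\lambda^k\sin^{k+1}(\beta\pi/2)=b\cos(\beta\pi/2)$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the class of all functions satisfying the hypotheses with the given constants. It is invariant under
$F\mapsto\rho^{-\beta}F(\rho\,\cdot)$. By \eqref{model}, the functions $\xi$ are locally uniformly $C^{1/(k+1)}$. By the regularity of
harmonic functions and their conjugates, so are the functions $F$ in $\bar{\mathbb H}$. Thus $\mathcal F$ is compact under locally
uniform convergence. If $\xi(p_0)=0$ with $p_0\ne0$, then $F=0$ between $0$ and $p_0$ by \eqref{model}, and $F\equiv0$, which is excluded.
So $p\,\xi(p)>0$ for $p\neq0$, and $|\xi(p)|\ge c|p|^\beta$ by compactness and scaling. Repeated use of
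$\xi'=b\,\xi^{-k}\Im F$ now shows that $\mathcal F$ is compact in $C^\infty_{loc}(\bar{\mathbb H}\setminus\{0\})$.

We next determine the homogeneous members $F=\lambda e^{i\psi}\zeta^\beta$ of $\mathcal F$, with $\lambda>0$. Put
$\psi'=\pi-\psi-\beta\pi$. The signs of $\xi$ and $\Im F$ at $\pm1$ allow us to take $\psi,\psi'\in[0,\pi/2)$, and \eqref{model} gives
$$\frac{\sin\psi}{\cos^{k+1}\psi}=\frac{\beta\lambda^k}{b}=\frac{\sin\psi'}{\cos^{k+1}\psi'}.$$
Hence $\psi=\psi'=(1-\beta)\pi/2$. The only homogeneous member is therefore the function in the statement.

For any $F\in\mathcal F$, set $\sigma=1+\beta$ and define $u(t,\phi)$ on $\mathbb R\times[0,\pi]$ by
$$\Re\int_0^\zeta F=e^{\sigma t}u(t,\phi),\qquad\zeta=e^{t+i\phi}.$$
All derivatives of $u$ are bounded, and
$$u_{tt}+2\sigma u_t+\sigma^2u+u_{\phi\phi}=0.$$
Let $\chi=u_t+\sigma u$. Let $u_\nu=-u_\phi$ on $\phi=0$ and $u_\nu=u_\phi$ on $\phi=\pi$. Since $k$ is even, the derivative of \eqref{model} reads
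$$b\,u_\nu=\chi^k(\chi_t+\beta\chi)\quad\text{on }\phi=0,\pi.$$
Multiplying the equation by $u_t$, we get
$$\frac{d}{dt}\,\frac12\int_0^\pi(u_t^2+\sigma^2u^2-u_\phi^2)\,d\phi=-2\sigma\int_0^\pi u_t^2\,d\phi-\sum_{\phi=0,\pi}u_tu_\nu .$$
Set
$$G=\frac{\chi^{k+1}u_t}{k+1}-\frac{\chi^{k+2}}{(k+1)(k+2)}+\frac{2\beta\sigma^{k+1}u^{k+2}}{k+2}.$$
By $u_{tt}=\chi_t-\sigma u_t$ and $\sigma=(k+1)\beta$,
$$G_t=\chi^k(\chi_t+\beta\chi)u_t-2\beta\big(\chi^{k+1}-(\sigma u)^{k+1}\big)(\chi-\sigma u).$$
As $k+1$ is odd, $G_t\le b\,u_\nu u_t$ on $\phi=0,\pi$. Therefore,
$$\mathcal E(t)=\frac b2\int_0^\pi(u_t^2+\sigma^2u^2-u_\phi^2)\,d\phi+G(t,0)+G(t,\pi)$$
satisfies
\begin{equation}\label{mono}
\mathcal E'(t)\le-2b\sigma\int_0^\pi u_t^2\,d\phi .
\end{equation}
So $\mathcal E$ is bounded and monotone. By compactness, suitable rescalings of $F$ with $\rho\to0$, and with $\rho\to\infty$, converge to
members of $\mathcal F$ for which $\mathcal E$ is constant. These are homogeneous by \eqref{mono}, and hence coincide. It follows that
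$\mathcal E(-\infty)=\mathcal E(+\infty)$. Then $u_t\equiv0$ by \eqref{mono}, and $F$ itself is homogeneous.
\end{proof}

\end{document}
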